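# Completely Euler sets of dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-link operator characterizes real algebraic sets of dimension three. We extend this characterization to three-dimensional pairs, and to four-dimensional complexes in which no tetrahedron lies in more than four 4-simplices. With six in place of four, and for arbitrary families of subcomplexes in dimension three, we show that algebraicity is equivalent to a finite combinatorial condition.

Sullivan [Su] found the first local restriction on the topology of a real algebraic set: all links have even Euler characteristic. Up to dimension two there is no other restriction [BD], [AK1]. Akbulut and King [AK2] settled dimension three by means of resolution towers.

McCrory and Parusiński [MP1] restated that answer in terms of the half-link operator $\tilde\Lambda$. A family of constructible functions is *completely Euler* if everything obtained from it by $+,-,*$ and $\tilde\Lambda$ is integer-valued. They proved that $\mathbf 1_X$ is completely Euler for every real algebraic set $X$, and that this property characterizes algebraic sets up to homeomorphism when $\dim X\le3$.

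In dimension four they found $2^{43}-43$ independent local obstructions, of which $2^{29}-29$ express that $\mathbf 1_X$ is completely Euler [MP2]. So their criterion cannot hold there without a further hypothesis. The published sufficient conditions above dimension three concern spaces with additional structure, such as PL manifolds, resolution towers and Nash cobordisms [AK3], [AK2], [GT].

We prove three characterizations. Let $K$ be a finite simplicial complex of dimension at most four, let $X=|K|$, and let $\nu(\tau)$ be the number of 4-simplices containing the tetrahedron $\tau$.

- If $\nu\le4$, or if $K$ is purely four-dimensional and $\nu\le6$, then $X$ is homeomorphic to a real algebraic set if and only if $\mathbf 1_X$ is completely Euler. The case $\nu=0$ is the theorem of [AK2], [MP1].
- If $\nu\le6$, or if $K$ is purely four-dimensional and $\nu\le8$, then $X$ is semialgebraically homeomorphic to a real algebraic set if and only if it is Euler and carries a finite combinatorial structure which we call a *scheme*. In particular the question is decidable.
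- In dimension three, schemes decide when any number of subcomplexes can be made algebraic simultaneously. A pair $(X,A)$ can be made algebraic if and only if $\{\mathbf 1_X,\mathbf 1_A\}$ is completely Euler.

Only the residues of $\nu$ modulo 16 matter (Theorem 5.3). We do not settle dimension four when these residues are unrestricted.

Section 1 collects known results. In sections 2 and 3 we extend an algebraic structure over a top stratum, by starting from a crude algebraic model and correcting its links one dimension at a time. Blowing down a spine is an idea of Akbulut and King. To confine a correction to a single semialgebraic cell we borrow Barrington's commutator argument [Ba]. Section 4 determines when given functions can be made algebraically constructible on a two-skeleton. The main theorems are in section 5, and an appendix treats an approximation lemma.

Sets and homeomorphisms are semialgebraic unless we say otherwise. Varieties are affine real varieties as in [BCR], our reference for standard facts. An *algebraic structure* on a set is a homeomorphism onto a real algebraic set. "Generically" means outside a subset of smaller dimension.

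## 1. Constructible functions and algebraic sets

Let $\Lambda$ be the link operator, $\tilde\Lambda=\frac12\Lambda$, and $\tilde\Omega=1-\tilde\Lambda$. A function $\psi$ is *Euler* if $\Lambda\psi$ is even. This depends only on $\psi$ mod 2. We have $\tilde\Lambda^2=\tilde\Lambda$. If $\psi$ is constant on the open simplices of a complex, then
$$\Lambda\psi(\sigma)=\psi(\sigma)-\sum_{\tau\ge\sigma}(-1)^{\dim\tau}\psi(\tau).\tag{1.1}$$

**1.2.** The ring $A(Y)$ of algebraically constructible functions on an algebraic set $Y$ is preserved by $\tilde\Lambda$, by regular pullback and by proper regular pushforward. It contains every constructible function divisible by $2^{\dim Y}$ [MP1].

Its elements are the sums of signs of polynomials [PS]. This has three consequences (cf. [Bo]).

- On an irreducible set they are generically constant mod 2.
- If such a function is generically equal to $2\psi$, then $\psi$ is generically odd exactly where some polynomial is positive.
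- If such a function on a nonsingular surface is constant on the quadrants at a normal crossing, its four values are congruent mod 2 and have sum $0$ mod 4.

**1.3.** A semialgebraic subset of an irreducible variety of dimension $k$ is generically a disjoint union of sets $\{h_1>0,\dots,h_k>0\}$ (Bröcker).

Vector bundles on compact curves are algebraic. Hence a smooth map from a compact nonsingular curve to $\mathbb P^1$ can be approximated by regular maps, keeping finitely many jets.

**1.4.** Let $L\subset M$ and $Y$ be compact algebraic sets, and let $p:L\to Y$ be regular. Then $M\cup_pY$ has an algebraic structure in which $Y$ is an algebraic subset and the map from $M$ is regular [AK2, §II.6].

We first attach $M$ to the Zariski closure $Y'$ of $p(L)$, and then glue the result to $Y$ along $Y'$. In this way $(M\setminus L)\cup Y'$ is also an algebraic subset.

**1.5. Lemma.** *Let $W\subset\mathbb R^N$ be a closed smooth manifold. Let $L\subset W$ be a finite union of nonsingular algebraic sets which are coordinate subspaces in suitable local analytic coordinates. Suppose $TW|_L$ is algebraic. Then there are a nonsingular algebraic set $M$, a diffeomorphism $\iota:W\to M$ which is biregular on $L$, and a regular map $\pi:M\to\mathbb R^N$ with $\pi\iota=\mathrm{id}$ on $L$.*

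*If $W$ coincides near $L$ with a nonsingular algebraic set, we can have $\pi\iota=\mathrm{id}$ to any given order along $L$.*

This is a form of the relative Nash–Tognoli theorem; see the Appendix.

## 2. Models

In sections 2 and 3 we fix $d\in\{2,3,4\}$, a compact algebraic set $Y\subset\mathbb R^N$ of dimension less than $d$, and a compact set $X\supset Y$. We assume that $X\setminus Y$ is a PL $d$-manifold with a locally constant *label* in $\{\pm1\}^r$.

**2.1. Definition.** A *model* is a nonsingular variety $U$ of pure dimension $d$, with a regular map $q:U\to\mathbb R^N$ and regular functions $g_1,\dots,g_r$. We require that $\operatorname{dist}(q,Y)\to0$ at infinity and that the $g_j$ have compact zero sets.

The signs of the $g_j$ form the label. The *realization* is $|U|=U\sqcup Y$, where a sequence tending to infinity in $U$ converges to $y$ if its image by $q$ does.

By resolution of singularities, $U=M\setminus L$ with $M$ compact and nonsingular, $L$ a divisor with normal crossings, and $q$ regular on $M$. Put $p=q|_L$ and call $(M,L,p)$ a *completion*. By 1.4, $|U|=M\cup_pY$ is algebraic. The functions $\mathbf 1_U$ and $\mathbf 1_U\operatorname{sgn}g_j$ are algebraically constructible on it.

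Conversely, let $M$ be compact and nonsingular, let $L\subset M$ be algebraic of smaller dimension, and let $p:L\to Y$ be regular. Suppose a label is given on a punctured neighbourhood of $L$, and each of its coordinates changes exactly across a union of nonsingular algebraic hypersurfaces contained in $L$. Then $M\setminus L$ is a model. To get $g_j$, pair a section defining that union with a regular section of the dual bundle which has the right signs near $L$.

Let $Z\subset Y$ be algebraic. We say that $U$ *fits off $Z$* if:

1. there is a label-preserving homeomorphism, fixing $Y\setminus Z$, between neighbourhoods of $Y\setminus Z$ in $|U|$ and in $X$;
2. a label which occurs in $U$ arbitrarily near a point of $Y$ also does so in $X$.

Suppose this holds, and put $k=\dim Z$ and $n=d-k-1$. Generically $Z$ is a union of open $k$-cells $\sigma$ along which everything is trivial. We subdivide these cells freely.

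The links of $\sigma$ in $X$ and in $|U|$ (cf. [CK]) are identified near its link in $Y$. Remove a regular neighbourhood of the latter. What remains are labelled compact $n$-manifolds $F_\sigma$ and $F'_\sigma$ with the same boundary. Every label of $F'_\sigma$ occurs in $F_\sigma$, and
$$\Lambda\mathbf 1_{|U|}-\Lambda\mathbf 1_X=(-1)^k\bigl(\chi(F'_\sigma)-\chi(F_\sigma)\bigr)\quad\text{on }\sigma.\tag{2.2}$$
To see $F'_\sigma$ in $M$, take a transverse slice through $p^{-1}(y)$, $y\in\sigma$. Then $F'_\sigma$ is the boundary of a regular neighbourhood of $p^{-1}(y)$ in the slice, minus a neighbourhood of $L$.

**2.3. Lemma.** *If every $F'_\sigma$ is homeomorphic to $F_\sigma$, preserving labels and fixing the boundary, then $U$ fits off a set of dimension less than $k$.*

*Proof.* Shrink the identified neighbourhoods so that the identification extends by the identity to $Z$. Glue $X$ and $|U|$ along them and triangulate, with $Z$ a full subcomplex. The open stars of the $k$-simplices of $Z$ are disjoint. The homeomorphisms of the links extend over these stars by joins. ∎

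**2.4. Lemma.** *Change a compact part of a model $U$ to obtain a smooth manifold $U_1$. Extend $q$, the $g_j$ and finitely many other regular functions smoothly over the new part. Then $U_1$ is diffeomorphic to a model, semialgebraically near infinity, on which these functions are approximated by regular functions. The $C^1$ error can be made arbitrarily small, with any given polynomial rate of decrease at infinity.*

*Proof.* A completion of $U$ gives a closed manifold $U_1\cup L$ which is algebraic near $L$. Apply Lemma 1.5 with a high order of contact.

Each given function, multiplied by a power of an equation of $L$, is smooth on $U_1\cup L$ and regular near $L$. On the new manifold it agrees to high order along $L$ with a regular function. So it can be approximated by regular functions with that jet. Similarly $\iota$ can be approximated near $L$ by a Nash map with the same jet. ∎

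A *base* $B$ is either a point of $Y$ or a closed arc in the normalization $C$ of a curve in $Y$. For an arc, use 1.3 to choose a regular $f:C\to\mathbb P^1$ which is a diffeomorphism over a neighbourhood of $[0,1]$, with $f^{-1}[0,1]=B$. We identify $B$ with $[0,1]$.

A *projection* on a closed set $H\subset U$ is a rational map $T$, regular at the points of $H$, with $T(H)\subset B$. We require that $T-q\to0$ at infinity in $H$, where $T$ is read in $Y$.

**2.5. Lemma (collapsing).** *Let $H\subset U$ be algebraic of dimension less than $d$, with a projection $T$ and with no zeros of the $g_j$. Then there is a model, Nash diffeomorphic to $U\setminus H$ by a regular map, whose realization is $|U|$ with $H$ attached to $Y$ by $T$.*

*Proof.* Let $\eta>0$ be continuous and semialgebraic on $U$. A regular map on $H$ of norm less than $\eta$ has a regular extension with the same bound. Indeed, divide any extension by $1+c\lambda^mh$, where $\lambda\ge1$ is proper, $h\ge0$ vanishes exactly on $H$, and $c,m$ are large.

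If $B$ is an arc, extend $T$ in this way with values near $[0,1]$, and replace $U$ by $U\times_{\mathbb P^1}C$. Now $T$ is a regular map to $Y$. Extend $(T-q)|_H$ with a bound tending to zero at infinity, add the extension to $q$, and remove $H$. ∎

**2.6. Lemma.** *Let $\omega$ be a nowhere vanishing regular function on $U$. Suppose $O=\{\omega>0\}$ has a projection $T$ and contains no zeros of the $g_j$. Then the model can be changed over $O$ alone so that the generic fibres of $T$ on the new part are disjoint unions of open cells. Over a generic point of $B$, this part contributes only spheres to the link.*

*Proof.* We use one operation repeatedly. Let $P:U\to\mathbb R^c$ and $\eta:U\to\mathbb R$ be regular, with $\eta<0$ outside $O$. Put
$$U'=\{(x,s)\in U\times\mathbb R^c: P(x)=(|s|^2-\eta(x))\,s\}.$$
The part $\{|s|^2>\eta\}$ projects diffeomorphically onto $U\setminus\{P=0,\ \eta\ge0\}$. Call $\{|s|^2<\eta\}$ the *tube*.

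If $U'$ is nonsingular, pull everything back to it, collapse $\{|s|^2=\eta\}$ by $T$, and replace $\omega$ by $\omega(|s|^2-\eta)$. The effect is to remove $\{P=0,\ \eta\ge0\}$ from $O$ and to add the tube as a separate piece. Below, $\varrho=\varepsilon\omega/\lambda^m$, with $\lambda\ge1$ proper, $\varepsilon$ small and $m$ large.

Let $e=d-\dim B$. Choose algebraic sets $U=S_e\supset\dots\supset S_0\supset S_{-1}$ with the following properties in $O$, outside finitely many fibres of $T$ when $B$ is an arc.

- $S_{-1}$ is empty.
- The fibres of $S_j\setminus S_{j-1}$ are disjoint unions of open $j$-cells.
- Some regular $P_j:U\to\mathbb R^{e-j}$ vanishes on $S_j$, and $(P_j,T)$ is a submersion along $S_j\setminus S_{j-1}$.

These are found by descending induction. Map $S_j$ to $\mathbb R^{\dim B+j}$ by $T$ and a generic linear map. Put into $S_{j-1}$ the loci where this map or $P_j$ degenerates. Add the preimages of the hypersurfaces of a cylindrical decomposition, with first coordinate $T$, over whose open cells the map is a trivial covering.

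If $B$ is an arc, first remove the exceptional fibres. Take $c=1$, let $P$ define them in $O$, and put $\eta=\varrho$. By Sard's theorem $U'$ is nonsingular for generic $\varepsilon$. All ends of the tube lie over the exceptional points, so the tube contributes nothing to generic links. We regard it as lying over those points.

Now remove $S_0,\dots,S_{e-1}$ in turn. At stage $j$, the set $S=S_j\cap O$ is a closed submanifold of the current $O$. Take $P=P_j$ and $\eta=\varrho-h$, where $h\ge0$ vanishes exactly on $S_j$. For small $\varrho$, the set $\{\eta\ge0\}$ lies in a tubular neighbourhood of $S$, taken within the fibres of $T$, on which $P$ is the normal coordinate. With $s=\sqrt\eta\,v$, the tube is given by
$$P=\eta^{3/2}(|v|^2-1)v,\qquad |v|<1.$$
By the contraction principle this has one nondegenerate solution for each $v$ and each point of $S$. Thus $U'$ is nonsingular, and the tube is $S\times(\text{open ball})$ over $B$.

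The fibres of the tubes, and of what finally remains of $O$, are unions of cells. The link at infinity of a semialgebraic cell is a sphere. ∎

## 3. Changing the links

In 3.1 and 3.2, $U$ fits off a set $Z$ of dimension $k$, and so do the models we construct. All changes to $L$ take place over closures of cells $\sigma$ and use only labels of $F_\sigma$.

**3.1. Proposition.** *Let $k\le1$. Suppose each $F'_\sigma$ is cobordant to $F_\sigma$ relative to the boundary, label by label. Then there is a model in which each $F'_\sigma$ is the disjoint union of $F_\sigma$ and spheres.*

*Proof.* Write $F,F'$ for $F_\sigma,F'_\sigma$. Let $Q$ be the double of the cobordism along $F$. It is a cobordism from $F'$ to $F'$. We treat all cells at once, in disjoint regions.

*The case $k=0$.* Let $\sigma=\{y\}$. Choose a completion in which $p^{-1}(y)$ is a union of components of $L$. Let $\rho,\rho'\ge0$ define $p^{-1}(y)$ and the other components respectively, each being locally a unit times a product of squares. Put $w=\varepsilon\rho'/\rho$.

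For small $\varepsilon$, the function $w$ fibres $\{w\ge\frac13\}$ trivially with fibre $\operatorname{int}F'$, and the closure of this set meets $Y$ only at $y$. Use Lemma 2.4 to replace a compact core $F'\times[\frac12,2]$ by $Q$, with $w=1$ transversally along $F$. Collapse $\{w=1\}$ to $y$. The region $\{w<1\}$ now contributes $F$ to the link. Apply Lemma 2.6 to $\{w>1\}$.

*The case $k=1$.* Take $\rho,\rho'$ as before, with $p^{-1}(Z)$ in place of $p^{-1}(y)$. We may assume that the closure of $\sigma$ in the normalization is a base, and that over $\sigma$ the map $p$ is a submersion on every stratum of $p^{-1}(Z)$. Write $f=a/b$, where $a,b$ are polynomials and $b\ne0$ on $\sigma$. Choose a polynomial $\theta$ with $Z\cap\{\theta>0\}=\sigma$. Compose these with $q$ and put
$$t=\frac{ab}{b^2+\rho},\qquad u=\frac{\varepsilon'\theta^{m'}}{\rho'},\qquad w=\frac{\varepsilon\theta^m\rho'}{\rho},$$
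where $m\gg m'\gg1$ are odd and $\varepsilon\ll\varepsilon'\ll1$.

Near $p^{-1}(\sigma)$, the function $t$ is a coordinate along the strata. The functions $u,w$ are units times monomials in the normal coordinates, and these monomials are independent where $\rho'=0$. By Łojasiewicz's inequality, $\{w\ge\frac13\}$ lies in an arbitrarily thin neighbourhood of $p^{-1}(\sigma)$. Its part $\{u\ge\frac13\}$ lies arbitrarily near $\{\rho'=0\}$.

Hence $(t,w)$ fibres $\{w\ge\frac13\}$ trivially over $(0,1)\times[\frac13,\infty)$, with fibre $\operatorname{int}F'$. In each fibre $\{u\le\frac12\}$ is a compact core, and $u$ is a collar coordinate outside it.

The manifold $Q$ is cobordant to $F'\times[\frac12,2]$ relative to the boundary. By Lemma 2.4 we can therefore replace the compact block
$$0.3\le t\le0.7,\qquad \tfrac12\le w\le2,\qquad 0<u\le\tfrac12$$
by one which satisfies the same inequalities and whose part over $0.4\le t\le0.6$ is $[0.4,0.6]\times Q$. On that part we arrange $w=1$ transversally along $[0.4,0.6]\times F$.

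The fibre is now correct over the middle of $\sigma$. We stretch the middle over all of $\sigma$. For $l$ large put
$$\beta=\frac1{1+u^{2l}},\qquad \gamma=\frac{\beta}{1+16(1+t^2)(w-1)^2},$$
$$G_0=\gamma(1-t)-0.55,\qquad G_1=\gamma t-0.55,\qquad T=\frac{tG_0^2}{tG_0^2+(1-t)G_1^2}.$$
The sets $\{G_i\ge0\}$ are disjoint and lie in $\{|w-1|<\frac12\}$. A sequence tending to infinity in $\{w\ge\frac12\}$ has a subsequence on which $t\to0$, $t\to1$ or $\gamma\to0$. In each case $T-t\to0$. So $T$ is a projection on $\{w\ge\frac12\}$.

Collapse $\{(w-1)G_0G_1=0\}$ by $T$. Apply Lemma 2.6 successively to $\{w>1\}$, $\{G_0>0\}$ and $\{G_1>0\}$. These regions now contribute only spheres.

The sets $\{G_i=0\}$ go to the endpoints of $\sigma$. So over $x\in(0,1)$ the remaining region contributes
$$\{w=1,\ G_0<0,\ G_1<0,\ T=x\}.$$
On $\{w=1\}$ we have $\gamma=\beta$. For fixed $\beta$, the function $T$ increases from $0$ to $1$ on the $t$-interval where $G_0,G_1<0$. Thus the displayed set is given by an equation $t=t_x(\beta)$. Here $0.45<t_x(1)<0.55$, and $t_x'$ is bounded near $\beta=1$, uniformly in $x$.

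Over the collar this set is a product. On the compact part, $\beta\to1$ in $C^1$ as $l\to\infty$, so the set is isotopic to a slice $t=\text{const}\in(0.4,0.6)$. It is therefore $\operatorname{int}F$, with the given identification of the end. ∎

A *swap* on a labelled 1-manifold cuts it at two points with the same label and rejoins the four ends in one of the two other ways.

**3.2. Proposition.** *Each of the following changes of $F'_\sigma$ can be made over any collection of cells, leaving the other $F'_\sigma$ unchanged:*

*(a) if $n=1$, one swap;*

*(b) if $k=1$, $n=2$ and $r=0$, the removal of two spherical components, provided a third component exists;*

*(c) if $k=0$, the removal of a spherical component, provided another component has the same label.*

*Proof.* We attach a constant configuration which does not change the links, and then switch it on at one point over each $y\in\sigma$. Different cells are treated simultaneously, with disjoint attachments.

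*Step 1: feet.* Choose a completion in which $p^{-1}(Z)$ is a union of components of $L$. A generic point of $F'_\sigma$ is a smooth point of $L$ together with a side. Choose finitely many such points $s_i$, Nash in $y\in\sigma$.

After subdivision, their joint graph is generically a set $\{h_1>0,\dots,h_k>0\}$ in an irreducible variety. Adjoin square roots $z_j$ of the $h_j$. Let $E$ be a compact nonsingular model of the component containing the branch where all $z_j>0$. Every generic point of $E$ lies over the graph. The inequalities $z_j>0$ select one *chosen point* over each generic point of $\sigma$.

Let $x=0$ define $L$ near $s_i$, with $x>0$ on the selected side. Blow up the Zariski closure of the section, and then the intersection of the exceptional divisor with $\{x=0\}$. The second exceptional divisor has a coordinate $x/v^2$, where $v$ is a coordinate of $L$ normal to the section. Where $x/v^2>0$, both sides of this divisor lie in $\{x>0\}$.

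Set $x/v^2=\zeta^2$, where $\zeta^2$ generates $\mathbb R(E)$ over the function field of the section. Set the other fibre coordinates equal to zero. This defines a subvariety $E_i\subset L$ birational to $E$, the *foot* at $s_i$. At each of its generic points, both sides of $L$ belong to a small piece of $F'_\sigma$ around $s_i$.

Call a component of $L$ *vertical* if it lies over a subset of $Z$ of dimension less than $k$. By blow-ups over such subsets we arrange the following.

- The $E_i$ are nonsingular and disjoint. Each lies in one nonvertical component $D_i$. It meets the other components transversally, and meets only vertical ones.
- Each $E_i$ is isomorphic to $E$. Since $\dim E\le2$, blowing up points achieves this.
- The normal bundles of $E_i$ in $D_i$, and of $D_i$ along $E_i$, are trivial.

For the last point, these bundles are line bundles or have base of dimension at most one, so it suffices to kill $w_1$. This class is dual to a nonsingular hypersurface $\Delta\subset E_i$. Blowing up $\Delta$, and then if necessary a linear subbundle of the exceptional divisor through $\Delta$, adds $[\Delta]$ to $w_1$ of whichever bundle we please.

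The label is constant near $E_i$, so each $g_j$ has even order along the vertical components meeting $E_i$. Delete those components from $L$. The label extends across them, and the links over generic points of $Z$ are unaffected.

*Step 2: plumbing.* Let $\Gamma$ be a fixed union of algebraic circles and $n$-spheres, meeting transversally in an $(n+1)$-manifold which is a regular neighbourhood of $\Gamma$. For each foot mark a point on one of the circles. Glue $E\times\Gamma$ to $L$ by identifying the marked copies of $E$ with the feet, and extend $p$ through $E$.

Plumb the corresponding neighbourhoods, using the trivial normal bundles. Give the new part the common label of its feet. The tangent bundle of the result is algebraic on $L$ and on $E\times\Gamma$. Approximating the gluing map makes it algebraic on their union. Lemma 1.5, applied to the double, produces a new model. Its links are obtained by plumbing $\Gamma$ once for each point of $E$ over $y$.

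*Step 3: switches.* Let two hypersurfaces $x_1=0$ and $x_2=0$ of $\Gamma$ cross at a point. Take an algebraic circle in $\{x_2=0\}$ which crosses $\{x_1=0\}$ there, with affine coordinate $x_1$. Given a regular function $h$ on $E$, blow up the locus $x_1^2=\varepsilon h$ in $E\times(\text{circle})$, and resolve over a subset of $Z$ of smaller dimension. Replace $L$ by its strict transform, *without* adding the exceptional divisor.

Where $h<0$, the link does not change. Where $h>0$, two points of $\{x_2=0\}$ are blown up, one on each side of $\{x_1=0\}$. For $n=1$, each such blow-up puts a half-twist in a band. For $n\ge2$, it joins the two sides of the hypersurface by a tube.

*Proof of (b).* Let $J,J'$ be the two spheres and $A$ a third component. Take three great spheres $x_1=0$, $x_2=0$, $x_3=0$ in $S^3$. Their neighbourhood has eight boundary spheres. Plumb a circle through each quadrant of $\{x_3=0\}$. Attach the circles with $(x_1,x_2)$-signs
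$$(+,+),\quad(+,-),\quad(-,+),\quad(-,-)$$
to feet on $J,A,J',A$ respectively.

Each circle forms the connected sum of its component with two of the eight spheres, so the link is unchanged. A switch at $x_1=x_2=0$, $x_3>0$, with $h=z_1$, joins $J$ to $A$ and $J'$ to $A$, by one tube each.

*Proof of (c).* Here $E$ is a point. Use two great spheres $x_2=0$, $x_3=0$ in $S^{n+1}$ and two circles in the same way. Then blow up a single point of $\{x_2=0\}$.

*Proof of (a).* Now $F'_\sigma$ is part of the boundary of a ribbon graph. Plumbing an untwisted circle to a band swaps the two sides of the band. Plumbing a second circle to the first undoes this. Do so at feet placed at the two points of the desired swap. The link is unchanged, but its arcs near these points now run along the constant part $\Gamma$.

Any swap between boundary points of the constant part can be made by plumbing one more circle. Let the circle cross each of the two bands twice, near the given points. On each far side, join the two ends by a twisted band. This only reverses a short piece of boundary. On the near sides, the first band makes the swap. Place the second band with both ends on one of the resulting arcs, and twist it so that it too only reverses a short piece.

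Mark five oriented boundary points in the constant part. A permutation of them acts by cutting there and joining incoming ends to outgoing ends accordingly. Choose the points so that $(12)$ is the desired swap. Take points $3,4$ adjacent and oppositely oriented, so that $(34)$ only reverses a short piece. It suffices to apply $(12)(34)$ at the chosen point of $E$ and the identity elsewhere.

A switch permutes the four corner arcs of its crossing by a double transposition, if these arcs are oriented away from $\{x_2=0\}$. Create a new crossing by plumbing a cancelling pair of circles as above. By constant swaps, cut out its four corner arcs, close the gaps, and insert the arcs at any four of the five marked points. We obtain any prescribed double transposition where $h>0$, and the identity where $h<0$.

Placing such devices in series multiplies the permutations. Double transpositions generate $A_5$, so every element of $A_5$ can be controlled by one inequality. The commutator of elements controlled by two conditions is controlled by their conjunction. Since $A_5$ is perfect, every element can be controlled by any finite set of inequalities.

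Use $z_1>0,\dots,z_k>0$. If the orientations at the feet vary along $\sigma$, add inequalities to treat separately the pieces on which they are constant. ∎

**3.3. Theorem.** *Suppose some model fits off a set of dimension at most $d-2$, and one of the following holds:*

- *$d=2$;*
- *$d=3$, $r\le1$, and $X$ is Euler;*
- *$d=4$, $r=0$, and $(\tilde\Lambda\mathbf 1_X)|_Y\in A(Y)$.*

*Then $X$ is homeomorphic to the realization of a model, preserving labels and fixing $Y$.*

*Proof.* We lower $k$ by Lemma 2.3.

Let $k=d-2$. If a label of $F_\sigma$ is missing from $F'_\sigma$, add to $U$ a copy of $E\times\mathbb R^2$ with that label. Here $E$ lies over $\bar\sigma$, as in Step 1 above. Now finitely many swaps turn $F'_\sigma$ into $F_\sigma$: merge the circles, rejoin the arcs, and split off circles. Apply 3.2(a) repeatedly.

Let $d=4$ and $k=1$. By (2.2) and 1.2, the number $\frac12(\chi(F'_\sigma)-\chi(F_\sigma))$ is an integer, generically constant mod 2 on each irreducible curve in $Z$. So the surfaces are cobordant and 3.1 applies. Afterwards this integer counts the extra spheres. If it is odd on a curve, then $F_\sigma\ne\emptyset$ all along that curve. In that case add $C\times\mathbb R^3$ to $U$, where $C$ is the normalization of the curve. Now remove the spheres in pairs by 3.2(b).

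Let $k=0$ and $d\ge3$. If $d=4$, then $F_\sigma$ and $F'_\sigma$ are cobordant, since all closed 3-manifolds bound. If $d=3$, then $\chi(F_\sigma\cup F'_\sigma)$ is even by (2.2). Should it be odd for each of two labels, add $\mathbb{RP}^2\times\mathbb R$ over the point, labelled by the sign of the last coordinate. In both dimensions apply 3.1 and then 3.2(c).

Now $|U|$ and $X$ agree near $Y$. PL manifolds of dimension at most four are smoothable, uniquely in dimension at most three. So Lemma 2.4 replaces the remaining compact part of $U$ by that of $X\setminus Y$, with its labels. ∎

## 4. The two-skeleton

Let $K$ be a finite complex of any dimension, $K^i$ its $i$-skeleton, and $K'$ its barycentric subdivision. Let $\Phi:|K|\to\mathbb Z^r$ be constant on the open simplices of $K$. The *value* of a simplex is $\Phi$ mod 4, and its *class* is $\Phi$ mod 2.

The *carrier* of an open simplex $s$ of $K'$ is the open simplex of $K$ containing it. Let $\operatorname{St}(s)$ be the set of simplices of $K$ of dimension at least two whose closure contains $s$. For an edge $e$ of $K'$ we make three definitions.

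- A *wall* at $e$ is an unordered pair $\{\sigma,\sigma'\}$ in $\operatorname{St}(e)$ of the same class, possibly with $\sigma=\sigma'$. Its *colour* is that class together with the difference of the two values.
- A *book* on $e$ is a finite list of walls. Each triangle $\sigma\in\operatorname{St}(e)$ must occur in it as often as there are triangles of $K'$ in $\sigma$ adjacent to $e$, that is, once or twice.
- The *signature* of a book is $\Phi(e)$ mod 2, together with the set of colours occurring an odd number of times.

Write $[a,b]$ for an unordered pair of values, viewed as a mod 2 chain, with $[a,a]=0$. A *parallelogram* is a cyclic quadruple $(a,b,c,d)$ of values of one class with sum zero. Its boundary is $[a,b]+[b,c]+[c,d]+[d,a]$.

**4.1. Definition.** A *scheme* for $\Phi$ consists of a set $\mathcal C$ of triangles of $K'$, including all those in $|K^2|$, and a finite list of books on each edge of $K'$. Each edge in $|K^1|$ has exactly one book. We require:

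- **(S1)** For each edge $e$ and each $\tau\in\operatorname{St}(e)$ of dimension at least three, the number of occurrences of $\tau$ in the books on $e$ is congruent mod 2 to the number of triangles of $\mathcal C$ at $e$ with carrier $\tau$.
- **(S2)** At each vertex $v$ of $K'$, every signature occurs an even number of times among the books on the edges at $v$.
- **(S3)** The sum of $[\Phi(\sigma),\Phi(\sigma')]$ over all walls in those books is a sum of boundaries of parallelograms whose values are taken on $\operatorname{St}(v)$.

Existence of a scheme is a finite question. Indeed, one may delete two equal books on an edge, or two equal walls of a book which involve no triangle.

**4.2. Theorem.** *The following are equivalent.*

*(i) There is a compact set $Y$ of dimension at most two, with $|K^2|\subset Y\subset|K|$, and an algebraic structure on $Y$ such that $\Phi|_Y\in A(Y)^r$.*

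*(ii) There is a scheme for $\Phi$.*

*Moreover, if some coordinates of $\Phi$ are characteristic functions of subcomplexes, their intersections with $Y$ can be made algebraic subsets.*

*Proof.* (i)⇒(ii). Choose an algebraic set $Y_1\subset Y$ of dimension at most one which contains $|K^1|$ and $\operatorname{Sing}Y$. We may assume that carriers are locally constant on $Y\setminus Y_1$. Resolve $Y$ so that the preimage $D$ of $Y_1$ has normal crossings. Choose a triangulation $\mathcal T$ refining $K$, with $Y$ and $Y_1$ as subcomplexes, such that $D$ is a trivial covering over each open edge of $Y_1$.

Over such an edge, each sheet of $D$ gives a wall, formed by the carriers of its two sides. So each edge of $Y_1$ has a book. By 1.2, the values at each double point of $D$ form a parallelogram. Hence the colour is constant along each circle of $D$.

The normalization of $Y_1$ pairs the edges at every vertex. Paired edges have the same signature, because $\Phi$ mod 2 and the mod 2 degree of each circle of $D$ are constant along a circle of the normalization. This is (S2) for $\mathcal T$.

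Add the boundaries of the parallelograms at the double points over a vertex. Arcs of $D$ lying over the vertex occur twice, and what remains is the sum of the walls. This is (S3) for $\mathcal T$.

Now send the barycentre of each simplex of $\mathcal T$ to the barycentre of its carrier. This defines a simplicial map $\mathcal T'\to K'$ which preserves carriers and has degree one on each simplex of $K$. Exactly one edge maps onto each edge of $K'$ in $|K^1|$.

Let $\mathcal C$ be the image of the mod 2 chain of triangles of $Y$. Give each edge of $K'$ the books of the edges mapping onto it. Taking boundaries one carrier at a time gives (S1). Summing over the vertices above $v$ gives (S2) and (S3), since collapsed edges are counted twice.

(ii)⇒(i). *The set $Y$.* By adding pairs of equal books, assume that every edge $e$ has books $b_1,\dots,b_m$ with $m\ge1$. Take parallel arcs $e_1=e,e_2,\dots,e_m$ in the carrier of $e$, with common endpoints. Let $Y_1$ be the union of all these arcs and all vertices of $K'$.

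Start from $Y_1$ and the triangles of $\mathcal C$. Let $\tau\in\operatorname{St}(e)$ have dimension at least three. For each $i\ge2$ such that $\tau$ occurs an odd number of times in $b_i$, add a thin bigon in $\tau$ between $e_1$ and $e_i$. By (S1), the number of sheets with carrier $\tau$ at every $e_i$ now has the parity prescribed by $b_i$.

Add an even number of walls $\{\tau,\tau\}$ to $b_1$ if necessary. Then add thin 2-spheres through the $e_i$, lying otherwise in $\tau$, until the numbers agree exactly. All these pieces can be taken disjoint away from $Y_1$. In a cross-section of $e$ they are small arcs from $e_1$ and small loops, drawn in strata of dimension at least two.

Finally, for each vertex $v$ and each $\tau\in\operatorname{St}(v)$ of dimension at least three, add a small 2-sphere through $v$ in $\tau$. Call the result $Y$. Every value taken on $\operatorname{St}(v)$ occurs on $Y\setminus Y_1$ near $v$.

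*The curves.* By (S2), pair the ends of the arcs at each vertex so that paired arcs have equal signatures. This divides the arcs into circuits. Regard each circuit as a copy of $\mathbb P^1$ and attach it to the vertices by 1.4. Then $Y_1$ is algebraic. We have $\Phi|_{Y_1}\in A(Y_1)^r$, because $\Phi$ is generically constant mod 2 on each circuit.

*The surfaces.* Fix a class $\pi$, and let $Y_\pi$ be the union of $Y_1$ and the sheets of class $\pi$. Over each arc of $Y_1$ take one interval for each wall of class $\pi$. Wherever a circuit passes a vertex, an even number of these intervals of each colour end. Join them in pairs of equal colour. We obtain circles mapping to the circuits, with a fold wherever both intervals lie on the same side.

Thicken each interval to a band, with the two values of its wall on the two sides. At a junction of walls with values $(a,b)$ and $(c,d)$, insert a crossing whose quadrants carry the parallelogram $(a,b,d,c)$. It has two loose half-edges, of types $[a,c]$ and $[b,d]$.

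Over each vertex add further crossings, each with four loose half-edges. Add one for each junction, with the same parallelogram, and one for each parallelogram in (S3). Now each type $[a,b]$ with $a\ne b$ occurs an even number of times.

The total number of loose half-edges is even. So an even number of the types $[a,a]$ occur oddly, and crossings $(a,a,b,b)$ correct these in pairs. Join loose half-edges of the same type by bands, matching the values.

We have built a ribbon surface around a union $L$ of circles. After blowing up self-crossings, the circles are embedded. Take them to be copies of $\mathbb P^1$, and apply Lemma 1.5 to the double of the ribbon surface. By 1.3, the maps to the circuits can be made regular with the same folds. The other circles map to vertices.

Write the value as $\pi+2\mathbf b$, with $\pi,\mathbf b\in\{0,1\}^r$, and use $\mathbf b$ as the label. All crossings are parallelograms, so each coordinate of $\mathbf b$ changes across entire circles. Thus we have a model for $Y_\pi$ which fits off the vertices.

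By Theorem 3.3 with $d=2$, the structure extends from $Y_1$ to $Y_\pi$, and $\pi+2\mathbf b$ is algebraically constructible on $Y_\pi\setminus Y_1$. Glue the $Y_\pi$ along $Y_1$. Multiples of 4 are algebraically constructible on $Y$, so $\Phi|_Y\in A(Y)^r$.

A subcomplex whose characteristic function is a coordinate of $\Phi$ meets $Y$ in a closed union of vertices, circuits and sets $Y_\pi\setminus Y_1$. This union is algebraic by 1.4. ∎

**4.3. Proposition.** *Suppose that all but at most two coordinates of $\Phi$ take only the values $0,1$. If $\mathbf 1_{|K|}$ and the coordinates of $\Phi$ form a completely Euler family, then $\Phi$ has a scheme.*

*Proof.* If $\psi$ is Euler and constant on the open simplices of $K$, then $\sum\psi(s)\,s$, summed over the $i$-simplices of $K'$, is a mod 2 cycle. This is the Stiefel–Whitney chain of [Su], [HT]. Indeed, an $(i-1)$-simplex with carrier $\sigma$ lies in an even number of $i$-simplices with carrier $\sigma$, and in exactly one with each carrier $\tau>\sigma$. Now apply (1.1).

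Represent each class by $\pi\in\{0,1\}^r$. Let $\epsilon_\pi$ be the product of the $\Phi_i^2$ with $\pi_i=1$ and the $(1-\Phi_i)^2$ with $\pi_i=0$. Modulo 4 it is the characteristic function of the class. Put
$$N_\pi=\tilde\Omega\epsilon_\pi,\qquad J_\pi=\tilde\Omega\bigl(\epsilon_\pi(\Phi-\pi)\bigr).$$

Let $\mathcal C$ consist of all triangles of $K'$. Since $\epsilon_\pi$ is Euler, an even number of triangles of class $\pi$ meet at each edge $e$. We form one book on $e$ by pairing their carriers.

A class contains at most four values. First pair carriers of equal value, which leaves zero, two or four distinct values. If four remain, they give two walls of the same colour. So at most one colour of class $\pi$ with nonzero difference occurs oddly. That difference is the sum of $\Phi-\pi$ over the triangles of class $\pi$ at $e$. By (1.1), this sum is $2J_\pi(e)$ mod 4.

Next we arrange that the number of walls of class $\pi$ is $N_\pi(e)$ mod 2. If $\operatorname{St}(e)$ contains a simplex $\tau$ of class $\pi$ and dimension at least three, add the wall $\{\tau,\tau\}$ if needed. Otherwise the congruence already holds, by (1.1).

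Condition (S1) is clear. The signature on $e$ now depends only on the values mod 2 at $e$ of $\Phi$, the $N_\pi$ and the $J_\pi$. So the edges with a given signature form the chain $\sum\psi(e)e$, for some integer polynomial $\psi$ in these functions. By hypothesis $\psi$ is Euler, which gives (S2).

The chain in (S3) is a cycle, since each triangle at $v$ has two edges at $v$. Within one class it is a cycle in the complete graph on at most four values. It is therefore zero, a triangle or a quadrilateral. By (S2), each nonzero difference occurs evenly, which excludes a triangle. A quadrilateral is the boundary of a parallelogram. ∎

## 5. Topology of real algebraic sets

To apply Theorem 3.3 in dimensions three and four, we need models with the correct numbers of sheets. These come from finite covers.

**5.1. Lemma.** *Let $M$ be a compact nonsingular surface, $h$ a regular function on $M$, and $S\subset\{h>0\}$. Then there is a generically finite regular map from a compact nonsingular surface to $M$, with two points over a generic point of $\{h>0\}$ and none over other generic points, on whose source some regular function is generically positive over $S$ and negative elsewhere.*

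*Proof.* Put $R=\{h>0\}$ and ignore sets of dimension one. After blow-ups, $\partial R$ and $\partial S$ lie in a union of nonsingular curves with normal crossings. Blow up each crossing whose four half-branches all lie in $\partial R$, or all lie in $\partial S$.

Now $\partial R$ is nonsingular. The part of $\partial S$ inside $R$ consists of circles and arcs, each lying in one of the curves. They are disjoint, except that two arcs may meet transversally at a common endpoint. The other endpoints lie on $\partial R$.

Surround each circle by a thin annulus. Surround each arc by a thin disc having the arc as a chord, transverse to its boundary. Each of these regions should meet the ambient curve only in the given circle or arc. They should meet one another and $\partial R$ only at endpoints of arcs, with ordinary tangencies. By approximation with fixed jets, the regions have the form $R_i=\{h_i>0\}$ with $h_i$ regular. The rest of $R$ is $R_0=\{h_0>0\}$, where $h_0=h\prod_{i\ge1}(-h_i)$.

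In $R_i$, $i\ge1$, the set $S$ is one side of an algebraic curve, so it is given by the sign of a regular function. In $\bar R_0$, the set $S$ and its complement touch only at the points of tangency, where they occupy opposite cusps. Separate them by a smooth function which vanishes on $\bar R_0$ only at those points, with nonzero derivative along the cusps. Approximate it by a regular function with the same zeros on $\bar R_0$.

Take the disjoint union of resolutions of the covers $z^2=h_i$, $i\ge0$. ∎

**5.2. Proposition.** *Let $Y$ be a compact algebraic set of dimension at most two. Let $X\supset Y$ be compact, with $V=X\setminus Y$ a 3-manifold. Let $V^+$ be a union of components of $V$. Suppose*
$$(\tilde\Lambda\mathbf 1_V)|_Y\in A(Y),\qquad(\Lambda\mathbf 1_{V^+})|_Y\in A(Y).$$
*Then $X$ is the realization of a model with $r=1$ whose label is positive exactly on $V^+$.*

*Proof.* The set $X$ is Euler. By Theorem 3.3 it suffices to find a model which fits off a curve.

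Let $M$ resolve a two-dimensional irreducible component of $Y$. Let $n_+$ and $n_-$ count the sheets of $V^+$ and of $V\setminus V^+$ at a generic point. By hypothesis, $\frac12(n_++n_-)$ and $n_+$ are generically in $A(M)$. If $n_+$ is odd, take $M\times\mathbb R$, labelled by the sign of the last coordinate. This accounts for one sheet of each kind.

There remain $2p_+$ and $2p_-$ sheets, where $p_++p_-$ and $2p_+$ are generically in $A(M)$. We construct a compact nonsingular surface $E\to M$ and a function $g$ on it, with $p_\pm$ points of each sign over a generic point. Then $(E\setminus g^{-1}(0))\times\mathbb R$, labelled by $g$, supplies these sheets.

By 1.2, $p_+$ is odd exactly where some $g_+$ is positive. If $p_++p_-$ is odd, take $M$ itself with $g=g_+$. Otherwise take the cover $z^2=g_+$ with $g=z$. In both cases the numbers still required are even, say $2r_\pm$.

By 1.2 again, $r_++r_-$ is odd exactly where some $h$ is positive. Apply Lemma 5.1 with $S=\{h>0,\ r_+\text{ odd}\}$.

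What remains at each point is a sum of the pairs $(4,0)$, $(0,4)$, $(2,2)$. By 1.3, this is supplied by covers $z_1^2=h_1$, $z_2^2=h_2$, with $g=1$, $-1$ or $z_1$. ∎

Now let $K$ be a finite complex of dimension at most four such that $X=|K|$ is Euler. This is necessary for algebraicity, and it makes every $\nu(\tau)$ even. Let $\mathcal N\subset\mathbb Z/16$ consist of $2$ and the residues of the numbers $\nu(\tau)$. Put $\varphi=\tilde\Lambda\mathbf 1_X$. All powers of $\varphi$ are Euler, since $\varphi$ is.

**5.3. Theorem.** *Suppose no two elements of $\mathcal N$ differ by $8$. Then the following are equivalent.*

*(i) $X$ is semialgebraically homeomorphic to a real algebraic set.*

*(ii) $K$ has a scheme for $(\varphi,\tilde\Omega\varphi^3,\tilde\Omega\varphi^4)$.*

*If moreover $\mathcal N$ has at most three elements, they are also equivalent to each of the following.*

*(iii) $X$ is homeomorphic, not necessarily semialgebraically, to a real algebraic set.*

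*(iv) $\mathbf 1_X$ is completely Euler.*

*Proof.* For (i)⇒(ii), apply 1.2 and Theorem 4.2 to the Zariski closure of $|K^2|$. The implications (i)⇒(iii)⇒(iv) follow from [MP1, 2.5 and A.7].

Assume (ii). Theorem 4.2 gives an algebraic set $Y\supset|K^2|$ on which $\varphi$, $\tilde\Omega\varphi^3$ and $\tilde\Omega\varphi^4$ are algebraically constructible. If instead we assume (iv) and $|\mathcal N|\le3$, then 4.3 and 4.2 give such a $Y$ for the two functions $\varphi$ and $\tilde\Omega\varphi^4$. We prove (i) in both cases.

*Enlarging the three-skeleton.* We have $\varphi=0$ on 4-simplices and $\varphi=1-\nu/2$ on tetrahedra. Let $V_1$ be the union of the tetrahedra with $\varphi$ odd, minus $Y$.

A tetrahedron with $\varphi$ even is a face of a 4-simplex. Complete it to a 3-sphere by a parallel copy in that simplex. Let $\Sigma$ be the sum of the characteristic functions of these spheres.

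Triangulate $X$ compatibly with $K$, $Y$ and the spheres. Let $s$ be a simplex of $Y$ in the closure of the 4-simplices. We can add a thin 3-sphere which meets $Y$, $|K^3|$ and the previous spheres only in $\bar s$, namely the boundary of a thin 4-simplex having $s$ as a face. Do this for simplices $s$ of decreasing dimension, including each new sphere in $\Sigma$, until $\Sigma|_Y\equiv0\pmod4$.

Let $V_0$ be the union of all the spheres, minus $Y$. It is a 3-manifold on which $\varphi$ is even. Put $Y_3=Y\cup V_0\cup V_1$.

*The structure on $Y_3$.* By hypothesis, $\varphi$ takes at most two residues mod 8 on each $V_i$, and these differ by 2 mod 4. Write them as $0,\,2\delta_0$ on $V_0$ and $c,\,c+2\delta_1$ on $V_1$, with $\delta_i$ odd. Let $V_i^+$ be the part of $V_i$ with the second residue. Extending restrictions to $Y$ by zero, we have modulo 8
$$\begin{aligned}
\Sigma&\equiv\Sigma|_Y+\mathbf 1_{V_0},\\
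\varphi^4&\equiv\varphi^4|_Y+\mathbf 1_{V_1},\\
\varphi^3&\equiv\varphi^3|_Y+c\,\mathbf 1_{V_1}+2\delta_1\mathbf 1_{V_1^+},\\
\varphi&\equiv\varphi|_Y+c\,\mathbf 1_{V_1}+2\delta_1\mathbf 1_{V_1^+}+2\delta_0\mathbf 1_{V_0^+}.
\end{aligned}$$
Apply $\tilde\Lambda$ and restrict to $Y$. We use that $\tilde\Lambda\Sigma=\Sigma$, that $\tilde\Lambda\varphi=\varphi$, and that $A(Y)$ contains all multiples of 4. The first two lines give $(\tilde\Lambda\mathbf 1_{V_i})|_Y\in A(Y)$. The last two then give $(\Lambda\mathbf 1_{V_i^+})|_Y\in A(Y)$. If $|\mathcal N|\le3$, we can take one of the $V_i^+$ empty, and the third line is not needed.

Proposition 5.2 extends the structure over $V_0$ and over $V_1$, hence to $Y_3$. By the last congruence and 1.2, $\varphi|_{Y_3}\in A(Y_3)$.

*The top stratum.* At a generic point of $V_i$, the manifold $X\setminus Y_3$ has $2m$ sheets, where $m=1-\varphi\ge0$. Let $g$ be the function defining the label of $V_i$. Taking least nonnegative residues mod 8, write
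$$m=m_0+2m_1\mathbf 1_{\{\pm g>0\}}+8m_2,$$
with constants $m_0,m_1\ge0$ and a constructible function $m_2\ge0$.

Over a completion of $V_i$, take $m_0$ copies of the completion and $m_1$ copies of the cover $z^2=\pm g$. For the last term use 1.3 and eight-sheeted covers $z_j^2=h_j$, $j=1,2,3$. Resolving, we get a compact nonsingular $E\to Y_3$ with $m$ points over a generic point.

The model $E\times\mathbb R$ fits off a set of dimension two. Theorem 3.3 with $d=4$ proves (i). ∎

**5.4. Theorem.** *Let $\dim K\le3$ and $X=|K|$, and let $A_1,\dots,A_s$ be subcomplexes. Put $A_I=\bigcap_{i\in I}A_i$, with $A_\emptyset=X$. Then $X$ has an algebraic structure in which every $A_i$ is an algebraic subset if and only if every $A_I$ is Euler and $K$ has a scheme for the functions $\mathbf 1_{A_i}$ and $\tilde\Omega\mathbf 1_{A_I}$.*

*For $s=1$, this holds if and only if $\{\mathbf 1_X,\mathbf 1_{A_1}\}$ is completely Euler.*

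*Proof.* Necessity follows from 1.2 and 4.2. Conversely, 4.2 gives a set $Y$ on which the listed functions are algebraically constructible and the $A_i\cap Y$ are algebraic.

Let $V_I$ be the set of points of $X\setminus Y$ which lie in $A_i$ exactly for $i\in I$. The function $\mathbf 1_{V_I}$ is an integer combination of the $\mathbf 1_{A_J}-\mathbf 1_{A_J\cap Y}$. Hence $(\tilde\Lambda\mathbf 1_{V_I})|_Y\in A(Y)$.

Apply 5.2 to each $V_I$, with $V^+=\emptyset$, and glue along $Y$. By 1.4, each $A_i$ is algebraic. For $s=1$, Proposition 4.3 supplies the scheme. ∎

**5.5. Corollary.** *There is an algorithm which decides whether an algebraic structure exists, for the complexes of Theorem 5.3 and for the families of Theorem 5.4.* ∎

**5.6. Remark.** The first hypothesis of Theorem 5.3 is used to describe $\varphi$ mod 8 by a single sign on each $V_i$. Without it, (ii) is still necessary, but we have no proof that any such finite condition is sufficient. A characterization of all four-dimensional algebraic sets is not obtained here.

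## Appendix: Proof of Lemma 1.5

We follow the usual proof of the Nash–Tognoli theorem ([BCR, §14.1], [AK2, §II.8]), keeping track of $L$.

Locally $I(L)$ generates a squarefree monomial ideal of analytic functions. So every smooth function vanishing on $L$ lies in $I(L)C^\infty$. Hence a smooth function which is regular on $L$ can be approximated by regular functions equal to it on $L$. If it is regular near $L$, the equality can hold to any given order.

Increase $N$, and choose a nonsingular algebraic set $P$ disjoint from $W$ and cobordant to it. Let $Q\subset\mathbb R^{N+1}$ be the double of a cobordism, equal to $(W\sqcup P)\times\mathbb R$ near the hyperplane $x_{N+1}=0$.

Since $TW|_L$ is algebraic, the normal Gauss map of $Q$ can be approximated by a map to the Grassmannian $G$ which is regular on $L\cup P$. This gives a smooth map $\theta$ from a neighbourhood of $Q$ to the tautological bundle $\mathcal E$. It is transverse to $G$, regular on $L\cup P$, and satisfies $\theta^{-1}(G)=Q$.

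Embed $\mathcal E$ in a Euclidean space. Approximate $\theta$ by a regular map $\theta'$ to that space, equal to $\theta$ on $L\cup P$. The algebraic set
$$\{(x,e)\in\mathbb R^{N+1}\times G:\ \theta'(x)-e\perp T_e\mathcal E\}$$
has a compact, open, nonsingular part $Q'$. This part projects diffeomorphically onto a manifold close to $Q$, and it contains the graph of $\theta$ over $L\cup P$.

Choose a regular function which vanishes on this graph, is close to $x_{N+1}$ on $Q'$, and is positive on the rest of the algebraic set. Its zero set is nonsingular and has the form $M\sqcup P$, where $M$ is diffeomorphic to $W$ relative to $L$. Since $P$ is nonsingular and algebraic of the same dimension, $M$ is algebraic. Let $\pi$ be the projection to $\mathbb R^N$.

Finally, suppose that near $L$ the manifold $W$ is a nonsingular algebraic set with ideal $(f_1,\dots,f_m)$. There we take $\theta=(\gamma,\sum f_i\nabla f_i)$, where $\gamma$ is a regular extension of the Gauss map. This $\theta$ only takes values near $\mathcal E$, which is all the argument needs. Both approximations can then be made to any order along $L$. ∎

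## References

[AK1] S. Akbulut, H. King, *The topology of real algebraic sets*, Enseign. Math. **29** (1983), 221–261.

[AK2] S. Akbulut, H. King, *Topology of Real Algebraic Sets*, MSRI Publ. 25, Springer, 1992.

[AK3] S. Akbulut, H. King, *Real algebraic structures on topological spaces*, Publ. Math. IHÉS **53** (1981), 79–162.

[Ba] D. A. Barrington, *Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$*, J. Comput. System Sci. **38** (1989), 150–164.

[BD] R. Benedetti, M. Dedò, *The topology of two-dimensional real algebraic varieties*, Ann. Mat. Pura Appl. **127** (1981), 141–171.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Bo] I. Bonnard, *Un critère pour reconnaître les fonctions algébriquement constructibles*, J. Reine Angew. Math. **526** (2000), 61–88.

[CK] M. Coste, K. Kurdyka, *On the link of a stratum in a real algebraic set*, Topology **31** (1992), 323–336.

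[GT] R. Ghiloni, A. Tancredi, *Algebraicity of Nash sets and of their asymmetric cobordism*, J. Eur. Math. Soc. **19** (2017), 507–529.

[HT] S. Halperin, D. Toledo, *Stiefel–Whitney homology classes*, Ann. of Math. **96** (1972), 511–525.

[MP1] C. McCrory, A. Parusiński, *Algebraically constructible functions*, Ann. Sci. École Norm. Sup. **30** (1997), 527–552.

[MP2] C. McCrory, A. Parusiński, *Topology of real algebraic sets of dimension 4: necessary conditions*, Topology **39** (2000), 495–523.

[PS] A. Parusiński, Z. Szafraniec, *Algebraically constructible functions and signs of polynomials*, Manuscripta Math. **93** (1997), 443–456.

[Su] D. Sullivan, *Combinatorial invariants of analytic spaces*, Lecture Notes in Math. 192, Springer, 1971, 165–169.
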